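# Dimension-free Edgeworth expansions for Wiener functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tudor and Yoshida proved an Edgeworth expansion of arbitrary order for sequences of $\mathbb R^d$-valued Wiener functionals. Their dimension is fixed, and the number of Malliavin derivatives they require grows with it. We prove a non-asymptotic expansion in weighted total variation in which neither the constants nor the number of derivatives depend on $d$. It yields their theorem under weaker hypotheses. In particular, the last Gamma factor need only be small with $p-1$ derivatives instead of $p+d+2$, and $p-1$ is optimal. We deduce dimension-free expansions of all orders, of optimal degree, for vectors in finite sums of Wiener chaoses. We also show that, in every dimension, the total variation distance to the standard Gaussian is at most $12$ times the Stein discrepancy.

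## 1. Introduction

### 1.1 Notation

Tensors carry the Hilbert–Schmidt norm $|\cdot|$, and a dot denotes their scalar product. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, and let $H_k(x)=(-1)^ke^{|x|^2/2}\nabla^ke^{-|x|^2/2}$ be the Hermite tensors.

We use the Malliavin operators $D,L$ and the spaces $\mathbb D^{k,r}$ of an isonormal process over a Hilbert space $\mathfrak H$, as in [NP]. Put $\mathbb D^k=\bigcap_{r<\infty}\mathbb D^{k,r}$. For a centered $F\in\mathbb D^{\ell+1}(\mathbb R^d)$, the tensor-valued Gamma factors are
$$\Gamma_1=F,\qquad \Gamma_{j+1}=\langle DF,-DL^{-1}\Gamma_j\rangle_{\mathfrak H}.$$
They belong to $\mathbb D^\ell$ [TY, Lemma 1]. Set
$$A=\Gamma_2-I,\qquad \widetilde\Gamma_j=\Gamma_j-\mathbb E\Gamma_j,\qquad K_2=\mathbb EA,\qquad K_j=\operatorname{Sym}\mathbb E\Gamma_j\quad(j\ge3).$$
Then $K_2=\operatorname{Cov}(F)-I$, and for $j\ge3$ the $j$-th cumulant tensor of $F$ is $(j-1)!\,K_j$ [NP, Ch. 8].

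For a word $w=(j_1,\dots,j_n)$ with letters $j_i\ge2$, put
$$|w|=\sum_i j_i,\qquad K_w=K_{j_1}\otimes\dots\otimes K_{j_n},\qquad e_w=\frac{K_w\cdot H_{|w|}}{n!\,j_1\cdots j_n},\qquad e_\emptyset=1.$$
The $e_w$ are the terms of the formal Edgeworth series. Give the letter $j$ the weight $\omega_j=\max(1,j-2)$, and let $\omega(w)=\sum_i\omega_{j_i}$. Define $Q_{p,m}$ as the sum of the $e_w$ over words with letters in $\{2,\dots,p+1\}$ and $\omega(w)\le m$.

For a polynomial $Q$ and $r\ge2$, we measure the error by
$$\mathsf d_r(F,Q)=\sup\Big\{\big|\mathbb Eg(F)-\gamma(gQ)\big|:\ g\text{ Borel},\ \|g(F)\|_r+\|g\|_{L^r(\gamma)}\le1\Big\}.$$
This dominates the total variation distance between the law of $F$ and $Q\gamma$. It also controls test functions of polynomial growth. Note that
$$\mathsf d_r(F,Q)\le \mathsf d_r(F,Q')+\|Q-Q'\|_{L^2(\gamma)},\qquad \|e_w\|_{L^2(\gamma)}\le\sqrt{|w|!}\,|K_w|.\tag{1}$$

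Finally, for tensor-valued $G$ define
$$\mathcal DG=\big(\langle DG,-DL^{-1}F_i\rangle_{\mathfrak H}\big)_{i\le d},\qquad [\![G]\!]_{n,r}=\sum_{i=0}^n\|\mathcal D^iG\|_r .$$

### 1.2 Known results

**General functionals.** After normalizing the limiting covariance to $I$, the main theorem of Tudor and Yoshida [TY, Theorem 1] reads as follows. Fix $d$, and let the sequence $(F_N)$ satisfy these conditions for some $a_0,\mathsf q,\mathsf q_0,\xi>0$.

- **(A1)** For every $r$, $\sup_N\|F_N\|_{\mathbb D^{\ell+1,r}}<\infty$ and $\|A\|_{\mathbb D^{\ell,r}}=O(N^{-a_0})$.
- **(A2)** For some $s>1$ and some $\ell_1$ with $\ell\ge\ell_1>p+1+d$, the tensor $\widetilde\Gamma_{p+1}$ is $O(N^{-\mathsf q})$ in $\mathbb D^{\ell_1,s}$ and $o(N^{-\mathsf q})$ in $L^s$.
- **(A3)** $|K_j|=O(N^{-\mathsf q_0-j\xi})$ for $2\le j\le p+1$, where $\mathsf q_0(\mathsf k+1)>\mathsf q$ and $\xi(\ell-d)>\mathsf q$.

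Let $Q^{TY}$ be the sum of the $e_w$ over words of length at most $\mathsf k$ with letters in $\{2,\dots,p+1\}$. Then, for every $b>0$,
$$\sup_{|g(x)|\le(1+|x|)^b}\big|\mathbb Eg(F_N)-\gamma(gQ^{TY})\big|=o(N^{-\mathsf q}).\tag{2}$$

**Wiener chaos.** Let $\Pi_n=\sum_{k\le n}\mathbb EH_k(F)\cdot H_k/k!$. Two expansions of all orders are known for $d=1$ and unit variance.

- For $F$ in a fixed chaos, Mansanarez, Poly and Swan [MPS] bound the total variation error of $\Pi_{4m-1}$ by $C(\mathbb EF^4-3)^{(m+1)/2}$.
- For $F=Y_1+\dots+Y_q$ with $Y_n$ in the $n$-th chaos, Mansanarez [M] bounds the error of $\Pi_{2qm}$ by $C\|A\|_2\Lambda(F)^{m/2}$, where $\Lambda(F)=\sum_{n\le n'}\operatorname{Var}\langle DY_n,DY_{n'}\rangle$.

For chaos vectors of fixed dimension, optimal rates for the Gaussian approximation itself are studied in [C, CCL].

**Stein discrepancy.** For $d=1$, the Stein discrepancy bounds the total variation distance [NP]. For $d\ge2$, Nourdin, Peccati and Yang [NPY] bound the weaker convex distance by $Cd^{41/24}\|A\|_2$. The entropic total variation bounds of [NPS, LNP] lose a logarithm and need non-degeneracy or finite Fisher information.

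### 1.3 New results

**Theorem 1.** Fix integers $p\ge1$, $\ell\ge p-1$, $m\ge0$ and reals $a>0$, $s>1$. There are $r\ge2$ and $C$, depending only on these five numbers, with the following property. Let $d\ge1$, let $F\in\mathbb D^{\ell+1}(\mathbb R^d)$ be centered, and let $\rho\in(0,1]$ and $\theta\in[0,1]$ satisfy
$$|K_j|\le\theta\rho^{\omega_j}\quad(2\le j\le p+1),\qquad \|A\|_r\le\rho^a,\qquad [\![A]\!]_{\ell,r}\le1.$$
Then
$$\mathsf d_r(F,Q_{p,m})\le C\Big(\theta\rho^{m+1}+\rho^\ell[\![A]\!]_{\ell,r}+[\![\widetilde\Gamma_{p+1}]\!]_{p-1,s}\Big).$$

**Corollary 2.** The conclusion (2) holds if $\ell\ge p-1$, (A1) holds, and:

- **(B2)** $\|\widetilde\Gamma_{p+1}\|_{\mathbb D^{p-1,s}}=o(N^{-\mathsf q})$ for some $s>1$.
- **(B3)** $|K_j|=O(N^{-\max(\mathsf q_0,\,\zeta\omega_j)})$ for $2\le j\le p+1$, where $\mathsf q_0(\mathsf k+1)>\mathsf q$ and $\zeta\ell\ge\mathsf q$.

These conditions follow from (A1)–(A3). For every $p\ge2$ and $\ell\ge p-1$, the statement becomes false if $\mathbb D^{p-1,s}$ is replaced by $\mathbb D^{p-2,s}$ in (B2), even for $d=1$.

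For example, in the regularly ordered case of [TY, Theorem 3], one has $|K_j|=O(N^{-\zeta\omega_j})$ and $\mathsf q=(p-1)\zeta$. That theorem needs $3p+d-1$ Malliavin derivatives of $F_N$. Corollary 2 needs $p$.

At order zero the method uses only a Stein kernel. A matrix field $\tau\in L^1(\mu)$ is a *Stein kernel* of a probability measure $\mu$ with finite first moment if $\int x\cdot\chi\,d\mu=\int\tau\cdot\nabla\chi\,d\mu$ for all $\chi\in C_b^\infty(\mathbb R^d;\mathbb R^d)$.

**Theorem 3.** For every $s>1$ and every $d$,
$$d_{TV}(\mu,\gamma)\le C_s\|\tau-I\|_{L^s(\mu)},$$
where $C_s$ depends only on $s$, and one can take $C_2=12$. In particular, $d_{TV}(F,\gamma)\le12\|A\|_2$ for every centered $F\in\mathbb D^{1,2}(\mathbb R^d)$.

Now let $q\ge2$, and let $F=\sum_{n=1}^qI_n(f_n)$ be $\mathbb R^d$-valued with covariance $I$. Let $Y=(I_n(f_n))_{n\le q}\in\mathbb R^{qd}$, let $Y'$ be a centered Gaussian vector with the covariance of $Y$, and put
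$$\Delta=\mathbb E|Y|^4-\mathbb E|Y'|^4 .$$
If each coordinate of $F$ lies in a single chaos, then $\Delta=\mathbb E|F|^4-d(d+2)$.

**Theorem 4.** Let $m\ge0$, $n\ge1$ and $\Delta\le\Delta_0$. There are $r$ and $C$, depending only on $q,m,n,\Delta_0$, such that the following hold.

(a) If $n\ge(q+1)m$, then $\mathsf d_r(F,\Pi_n)\le C\Delta^{(m+1)/2}$.

(b) If $n\ge(q+1)m+q-1$, then $\mathsf d_r(F,\Pi_n)\le C\|A\|_2\,\Delta^{m/2}$.

(c) If all coordinates lie in the $q$-th chaos, then (a) holds for $n\ge3m$. Moreover, $\mathsf d_r(F,R_n)\le C\Delta^{n/4}$. Here $R_n$ is the sum of the $e_w$ with $v(w)<n$, and $v(w)$ is $|w|$ minus the number of letters equal to $3$.

For $d=1$, $\Delta$ is bounded in terms of $q$, and $\Delta\le C_q\Lambda(F)$ (Section 7). So Theorem 4 contains the two bounds of [MPS] and [M] quoted above. It extends them to all dimensions, and it lowers the degrees when $m\ge2$. The degree $(q+1)m$ is optimal, and so is $3m$ for even $q$. The choice $R_4$ gives $d_{TV}(F,\gamma)\le C_q(|K_3|+\Delta)$ in every dimension.

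As an example, take the $k(k-1)/2$ normalized off-diagonal entries of a $k\times k$ Wishart matrix with $N$ degrees of freedom. Then $\Delta=k(k-1)(2k-1)/N$, so Theorem 4 gives total variation expansions of every order throughout the regime $k^3/N\to0$.

We do not treat the uniform estimate for truncated densities in [TY], nor the general Markov chaoses of [MPS, M].

**Method.** We show that the law of $F$, weighted by any smooth functional, is a Gaussian Sobolev function plus a measure of negligible mass. This costs no extra derivative and uses no Fourier inversion, so the dimension does not enter. We then iterate Stein's equation, as in [B, BBNP, MPS], but only on frequencies below $1/\rho$.

## 2. An endpoint estimate on Gaussian space

Functions and measures on $\mathbb R^d$ take values in finite-dimensional Euclidean spaces. Except in Section 6 and in the remarks ending Section 7, constants never depend on $d$ or on these spaces. We identify a function $h$ with the measure $h\gamma$. We write $\|\beta\|$ for the total variation norm of a measure and $r'$ for the exponent conjugate to $r$. Test functions lie in $C_b^\infty$, the bounded smooth functions with all derivatives bounded.

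Let $\mathcal N=x\cdot\nabla-\operatorname{div}\nabla$ and $P_t=e^{-t\mathcal N}$, and let $\delta$ be the adjoint of $\nabla$ in $L^2(\gamma)$. For $k\in\mathbb Z$ and $1<r<\infty$, let $W^{k,r}$ have the norm $\|\varphi\|_{k,r}=\|(1+\mathcal N)^{k/2}\varphi\|_{L^r(\gamma)}$. These norms increase with $k$ and $r$, and $W^{-k,r'}$ is dual to $W^{k,r}$. We use three standard dimension-free facts [W, Sh, St].

**(G1) Meyer's inequalities.** The operators $\nabla,\delta:W^{k+1,r}\to W^{k,r}$ and $\mathcal N^{-1}:W^{k,r}\to W^{k+2,r}$ are bounded. Here $\mathcal N^{-1}$ vanishes on constants.

**(G2) Analyticity.** For $0<t\le1$ and integers $0\le k\le J$,
$$\|P_t\varphi\|_{k,r}\le Ct^{-k/2}\|\varphi\|_r,\qquad \|(1-P_t)^J\varphi\|_{-k,r}\le Ct^{k/2}\|\varphi\|_r.$$
The second bound follows from the first and $1-P_t=\int_0^t\mathcal NP_u\,du$.

**(G3) Mehler's formula.** One has $\nabla P_t=e^{-t}P_t\nabla$ and, with $Z\sim\gamma$,
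$$\nabla^kP_t\varphi(x)=(e^{2t}-1)^{-k/2}\,\mathbb E\big[\varphi(e^{-t}x+\sqrt{1-e^{-2t}}Z)\otimes H_k(Z)\big].$$
By Bessel's inequality, $\|\nabla^kP_t\varphi\|_\infty\le\sqrt{k!}\,(e^{2t}-1)^{-k/2}\|\varphi\|_\infty$.

For $j\ge1$ put
$$S_j=\nabla^j\mathcal N^{-1}=(\mathcal N+j)^{-1}\nabla^j=\int_0^\infty\nabla^jP_t\,dt .$$
This operator preserves $C_b^\infty$ and is bounded from $W^{k+j-2,r}$ to $W^{k,r}$. For a finite measure $\beta$, let $T_j\beta$ be the functional $\varphi\mapsto\int S_j\varphi\cdot d\beta$ on $C_b^\infty$.

On functions, $T_j=\mathcal N^{-1}\delta^j$. Hence $T_1:W^{k-1,r}\to W^{k,r}$ and $T_2:W^{k,r}\to W^{k,r}$ are bounded. The Hermite expansion shows that $T_2$ is a contraction on $L^2(\gamma)$. By (G3), $T_1\beta$ is a finite measure and
$$\|T_1\beta\|\le\tfrac\pi2\|\beta\|.\tag{3}$$
For every finite measure $\nu$, we have $P_t\nu\in L^1(\gamma)$, $\|P_t\nu\|_1\le\|\nu\|$, and $\|P_t\nu\|_1\to\|\nu\|$ as $t\downarrow0$.

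The next lemma uses the obstacle method of Ouyang, Spector and Stockdale [OSS]. Chen, Chewi, Lu and Zhang [CCLZ] used that method to prove a dimension-free weak $(1,1)$ bound for $S_2$. We need one for the adjoint $T_2$, on tensor-valued data, so we give a proof.

**Lemma 5.** If $\nu,\beta$ are finite measures with $\nu=T_2\beta$, then $\gamma(|P_t\nu|>\lambda)\le2\|\beta\|/\lambda$ for all $t,\lambda>0$.

*Proof.* We first show that, for $b\in L^2(\gamma)$,
$$\gamma(|T_2b|>\lambda)\le2\|b\|_1/\lambda.\tag{4}$$
For $\epsilon>0$, let $V_\epsilon$ minimize over $W^{1,2}$ the continuous, convex and coercive functional
$$\int\Big(\tfrac12|\nabla V|^2+|V|^2+\lambda\sqrt{|V|^2+\epsilon^2}-b\cdot V\Big)d\gamma .$$
Its Euler–Lagrange equation is
$$(\mathcal N+2)V_\epsilon+g_\epsilon=b,\qquad g_\epsilon=\lambda V_\epsilon\big/\sqrt{|V_\epsilon|^2+\epsilon^2}.$$
Test this equation against $g_\epsilon\in W^{1,2}$. We have $V_\epsilon\cdot g_\epsilon\ge0$. Also $\nabla V_\epsilon\cdot\nabla g_\epsilon\ge0$, because $y\mapsto\sqrt{|y|^2+\epsilon^2}$ is convex. Therefore
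$$\|g_\epsilon\|_2^2\le\gamma(b\cdot g_\epsilon)\le\lambda\|b\|_1.$$

Thus $V_\epsilon$ is bounded in $W^{2,2}$, which embeds compactly in $L^2(\gamma)$. Along a sequence $\epsilon\to0$, we get $V_\epsilon\to V$ weakly in $W^{2,2}$ and almost everywhere, and $g_\epsilon\to g$ weakly in $L^2$. The limits satisfy
$$(\mathcal N+2)V+g=b,\qquad\|g\|_2^2\le\lambda\|b\|_1,\qquad |g|=\lambda\ \text{ a.e. on }\{V\ne0\}.$$
In particular, $\gamma(V\ne0)\le\|b\|_1/\lambda$.

Now $T_2b=T_2g+\delta^2V$. The first and second derivatives of $V$ vanish almost everywhere on $\{V=0\}$, so $\delta^2V$ does too. Hence
$$\gamma(|T_2b|>\lambda)\le\gamma(V\ne0)+\lambda^{-2}\|T_2g\|_2^2\le 2\|b\|_1/\lambda ,$$
which is (4).

For measures, choose $b_n\in L^2(\gamma)$ converging to $P_t\beta$ in $L^1(\gamma)$. Since $S_2P_t=e^{-2t}P_tS_2$,
$$\gamma\big(\varphi\cdot(P_{2t}\nu-e^{-4t}T_2P_tb_n)\big)=e^{-2t}\gamma\big(S_2P_t\varphi\cdot(P_t\beta-b_n)\big).$$
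By (G3), $\|S_2P_t\varphi\|_\infty\le C_t\|\varphi\|_\infty$. So $e^{-4t}T_2P_tb_n\to P_{2t}\nu$ in $L^1(\gamma)$, and (4) passes to the limit. ∎

A weak-type bound becomes an $L^1$ bound when there is some domination. This use of positivity is in the spirit of [DR].

**Lemma 6.** Let $\nu,\beta$ be finite measures with $\nu=T_2\beta$. Let $v>1$, $h\in L^v(\gamma)$ and $R\ge1$.

(i) We have $\|\nu\|\le\|\nu-h\|+C_v\big(R\|\beta\|+e^{-R}\|h\|_v\big)$.

(ii) If $\nu$ is real and $\nu\ge-|h|\gamma$, then $\|\nu\|\le C_v\big(R\|\beta\|+e^{-R}\|h\|_v\big)$.

*Proof.* Put $\psi=\min(|P_t\nu|,P_t|h|)$. If $h\neq0$, normalize so that $\|h\|_v=1$. Then
$$\gamma(\psi>\lambda)\le\min\big(1,\,2\|\beta\|/\lambda,\,\lambda^{-v}\big).$$
Integrate in $\lambda$, splitting at $e^{-R}$ and $e^{R/(v-1)}$. After undoing the normalization, this gives
$$\|\psi\|_1\le v'\big(2R\|\beta\|+e^{-R}\|h\|_v\big),$$
which is trivially true if $h=0$.

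For (i), use $|P_t\nu|\le\psi+|P_t(\nu-h)|$. For (ii), note that $\nu$ has total mass zero because $S_21=0$. Hence $\|P_t\nu\|_1=2\|(P_t\nu)_-\|_1\le2\|\psi\|_1$. In both cases let $t\downarrow0$. ∎

## 3. Proof of Theorem 3

For a test function $\varphi$ we have Stein's equation
$$\varphi-\gamma(\varphi)=x\cdot S_1\varphi-\operatorname{tr}S_2\varphi.\tag{5}$$
With $\bar A=\tau-I$, it gives
$$\mu-\gamma=T_2(\bar A\mu).\tag{6}$$

Put $\sigma=\|\bar A\|_{L^s(\mu)}$, which we may assume finite, and $z=d_{TV}(\mu,\gamma)$. Write $\mu=f_0\gamma+(\mu-\gamma)_+$, where $0\le f_0\le1$ and the second measure has mass $z$. Let
$$h=T_2(\bar Af_0),\qquad\beta=\bar A\,(\mu-\gamma)_+,\qquad\nu=\mu-\gamma-h=T_2\beta.$$
Since $f_0^s\le f_0$, we have $\|h\|_1\le c_s\sigma$, where $c_s$ is the bound for $T_2$ on $L^s(\gamma)$ and $c_2=1$. Hölder's inequality gives $\|\beta\|\le\sigma z^{1/s'}$.

Since $P_t\mu\ge0$,
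$$(1-P_t\mu)_+\le|P_th|+\min(1,|P_t\nu|).$$
The integral of the left side tends to $z$ as $t\downarrow0$. Put $\vartheta=s'/(s'+1)$, so that $\vartheta/s'=1-\vartheta$. By Lemma 5,
$$z\le c_s\sigma+\int_0^1(2\|\beta\|/\lambda)^\vartheta\,d\lambda\le c_s\sigma+(s'+1)(2\sigma)^\vartheta z^{1-\vartheta}.$$
This forces $z\le C_s\sigma$. For $s=2$ and $\sigma>0$, the ratio $y=z/\sigma$ satisfies $y\le1+3(4y)^{1/3}$, so $y<12$.

For the last assertion of the theorem, take $\tau(x)=\mathbb E[\Gamma_2\mid F=x]$. ∎

## 4. Decomposing weighted laws

Let $\mu$ be the law of $F$. For tensor-valued $G$, define the measure $\mu_G(B)=\mathbb E[G\,1_B(F)]$.

Let $G\in\mathbb D^1$. Evaluate (5) at $F$, multiply by $G$, and use $\mathbb E[F_iU]=\mathbb E\langle DU,-DL^{-1}F_i\rangle$. This gives
$$\mu_G=(\mathbb EG)\gamma+T_2\,\mu_{G\otimes A}+T_1\,\mu_{\mathcal DG}.\tag{7}$$

**Proposition 7.** Let $n\ge0$ and $M\ge1$ be integers, and let $s>1$. There are $v>1$, $r$ and $C$, depending only on $n,M,s$, with the following property. Suppose that $F\in\mathbb D^{n+1}$ is centered, $[\![A]\!]_{n,r}\le1$, and $\|A\|_r\le\alpha$ for some $\alpha\in(0,1]$.

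(a) For every $G\in\mathbb D^n$, one can write $\mu_G=h+\beta$ with
$$\|h\|_{n,v}\le C[\![G]\!]_{n,s},\qquad\|\beta\|\le C\alpha^M[\![G]\!]_{n,s}.$$

(b) One can write $\mu-\gamma=h+\beta$ with $\|h\|_{n,v}\le C[\![A]\!]_{n,r}$ and $\|\beta\|\le C\alpha^M$.

*Proof.* The assertions persist when $r$ is increased or $v>1$ is decreased. We do this finitely many times without comment.

**Step 1: $\mu=h+\nu$ with $\|h\|_2\le2$ and $\|\nu\|\le C\alpha^M$.**

We may assume that $\alpha$ is below a small constant depending on $M$, since otherwise $h=0$ works. Let $\bar A(x)=\mathbb E[A\mid F=x]$, taken as a Borel function, and put $A'=\bar A\,1_{|\bar A|\le\sqrt\alpha}$. Since $\sqrt\alpha\le1/2$, the contraction principle gives $h\in L^2(\gamma)$ with
$$h=1+T_2(A'h),\qquad\|h\|_2\le2.$$
By (6), the measure $\nu=\mu-h$ satisfies
$$\nu=T_2\big(A'\nu+(\bar A-A')\mu\big),\qquad\nu\ge-|h|\gamma.$$
Markov's inequality gives $\|(\bar A-A')\mu\|\le\alpha^{(r+1)/2}$. Apply Lemma 6(ii) with $R=1+M\log(1/\alpha)$:
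$$\|\nu\|\le CR\sqrt\alpha\,\|\nu\|+CR\,\alpha^{(r+1)/2}+C\alpha^M.$$
For small $\alpha$ the first term can be absorbed on the left. Taking $r\ge2M+1$ proves the claim.

**Step 2: (a) for $n=0$.**

Apply Step 1 with $M$ replaced by an integer at least $Ms'$. Let $f_0\gamma$ be the minimum of the measures $\mu$ and $|h|\gamma$. Then $\|f_0\|_2\le2$. The measure $\mu-f_0\gamma$ is positive, is dominated by $\mu$, and has mass at most $C\alpha^{Ms'}$.

With $\bar G(x)=\mathbb E[G\mid F=x]$, write
$$\mu_G=\bar Gf_0\gamma+\bar G(\mu-f_0\gamma).$$
For $v=2s/(s+1)$, Hölder's inequality gives
$$\|\bar Gf_0\|_v\le\|\bar Gf_0^{1/s}\|_s\,\|f_0^{1/s'}\|_{2s'}\le2\|G\|_s,\qquad\|\bar G(\mu-f_0\gamma)\|\le C\alpha^M\|G\|_s.$$

**Step 3: (a) for $n\ge1$.**

We use induction on $n$, assuming the result for $n-1$ and all $s,M$. Normalize so that $[\![G]\!]_{n,s}=1$. Fix $s_1\in(1,s)$, put $M'=M+1$, and let $G_k=G\otimes A^{\otimes k}$. For large $r$, the Leibniz rule and Hölder's inequality give
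$$[\![G_k]\!]_{n,s_1}\le C\quad(0\le k\le M'),\qquad\|\mu_{G_{M'}}\|\le\alpha^{M'}.$$
By the induction hypothesis and Step 2, there is $v>1$ such that
$$\mu_{\mathcal DG_k}=h_k'+\beta_k',\qquad\mu_{G_k}=h_k''+\beta_k'',$$
where
$$\|h_k'\|_{n-1,v}+\|h_k''\|_v\le C,\qquad\|\beta_k'\|+\|\beta_k''\|\le C\alpha^{M'}.$$

Set $h_{M'}=0$, and define downwards
$$h_k=\mathbb EG_k+T_2h_{k+1}+T_1h_k'.$$
Then $\|h_k\|_{n,v}\le C$ by (G1). Let $\beta_k=\mu_{G_k}-h_k$, a finite measure. By (7),
$$\beta_k=T_2\beta_{k+1}+T_1\beta_k'.$$
Hence $\nu_k=T_2\beta_{k+1}$ is a finite measure, and
$$\nu_k-(h_k''-h_k)=\beta_k''-T_1\beta_k'.$$
The right side has norm at most $C\alpha^{M'}$ by (3). Apply Lemma 6(i) to $\nu_k$ and $h_k''-h_k$, with $R=1+M'\log(1/\alpha)$. This yields
$$\|\beta_k\|\le CR\|\beta_{k+1}\|+C\alpha^{M'}.$$
Since $\|\beta_{M'}\|\le\alpha^{M'}$, we obtain $\|\beta_0\|\le CR^{M'}\alpha^{M+1}\le C\alpha^M$. The required decomposition is $\mu_G=h_0+\beta_0$.

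**Step 4: (b).**

Take $r\ge s$ and write $\mu_A=h_1+\beta_1$ by (a). Put $h=T_2h_1$, so that $\|h\|_{n,v}\le C[\![A]\!]_{n,r}\le C$. By (6), the measure $\beta=\mu-\gamma-h$ equals $T_2\beta_1$, and $\beta\ge-|1+h|\gamma$. Lemma 6(ii) gives
$$\|\beta\|\le C\big(1+\log(1/\alpha)\big)\alpha^M.$$
Running the argument with $M+1$ in place of $M$ removes the logarithm. ∎

## 5. Proof of Theorem 1

Put
$$\alpha=\|A\|_r,\qquad\eta=[\![\widetilde\Gamma_{p+1}]\!]_{p-1,s},\qquad\mathcal E=\theta\rho^{m+1}+\rho^\ell[\![A]\!]_{\ell,r}+\eta,\qquad Q=Q_{p,m}.$$
If $\alpha=0$, then $\mu=\gamma$ by (6), and $Q=1$. So assume $\alpha>0$.

Let $c=3m+p+1$, and choose an integer $M$ with $a(M-2)\ge\ell+c$. Since $\alpha\le\rho^a$ and $\alpha\rho^\ell\le\mathcal E$,
$$(1+\eta)\,\alpha^M\rho^{-c}\le(1+\eta)\,\alpha^2\rho^\ell\le2\alpha\mathcal E.\tag{8}$$

Choose $r$ so large that $a(r/2-2)\ge\ell$, that Proposition 7 applies with $n=\ell$ and with $n=p-1$, and that $r\ge v'$ in both cases. By duality, all test functions $\chi$ then satisfy
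$$|\mu(\chi)-\gamma(\chi)|\le C\big([\![A]\!]_{\ell,r}\|\chi\|_{-\ell,r}+\alpha^M\|\chi\|_\infty\big),\tag{9}$$
$$\big|\mathbb E[\widetilde\Gamma_{p+1}\cdot\chi(F)]\big|\le C\eta\big(\|\chi\|_{1-p,r}+\alpha^M\|\chi\|_\infty\big).\tag{10}$$

**Step 1: an exact expansion.**

The covariance identity gives $\mathbb E[\widetilde\Gamma_j\cdot\psi(F)]=\mathbb E[\Gamma_{j+1}\cdot\nabla\psi(F)]$. Start from $\mu(\chi)-\gamma(\chi)=\mathbb E[A\cdot S_2\chi(F)]$ and apply this identity repeatedly, using $\nabla S_j=S_{j+1}$. We get
$$\mu(\chi)=\gamma(\chi)+\sum_{j=2}^{p+1}\mu(B_j\chi)+\mathcal R(\chi),\tag{11}$$
where
$$B_j\chi=K_j\cdot S_j\chi,\qquad\mathcal R(\chi)=\mathbb E[\widetilde\Gamma_{p+1}\cdot S_{p+1}\chi(F)].$$

For $w=(j_1,\dots,j_n)$ put $B_w=B_{j_n}\cdots B_{j_1}$, with $B_\emptyset$ the identity. Since $\nabla\mathcal N=(\mathcal N+1)\nabla$,
$$B_w\chi=\prod_{i=1}^n(\mathcal N+j_i+\dots+j_n)^{-1}\big(K_w\cdot\nabla^{|w|}\chi\big).\tag{12}$$

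Let $\mathcal W$ be the set of words in the letters $2,\dots,p+1$ with weight at most $m$. Let $\partial\mathcal W$ be the set of words outside $\mathcal W$ obtained by appending one such letter to a word of $\mathcal W$. Both sets are finite. Since $j\le3\omega_j$, we have $|w|\le3m$ on $\mathcal W$ and $|w|\le c$ on $\partial\mathcal W$.

The set $\mathcal W$ is invariant under permutations of letters. We also have $\gamma(\nabla^k\chi)=\gamma(\chi H_k)$ and the identity
$$\sum_{\pi\in\mathfrak S_n}\prod_{i=1}^n\frac1{j_{\pi(i)}+\dots+j_{\pi(n)}}=\frac1{j_1\cdots j_n}.$$
The latter follows by splitting $\int_{\mathbb R_+^n}e^{-\sum j_it_i}dt$ according to the order of the $t_i$. So (12) gives $\sum_{w\in\mathcal W}\gamma(B_w\chi)=\gamma(Q\chi)$.

Apply (11) to $B_w\chi$ for each $w\in\mathcal W$ and sum. The result is
$$\mu(\chi)-\gamma(Q\chi)=\sum_{w\in\mathcal W}\mathcal R(B_w\chi)+\sum_{w\in\partial\mathcal W}\mu(B_w\chi).\tag{13}$$

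**Step 2: high frequencies.**

Fix a real test function $\varphi$. Put $t=\rho^2$ and $J=\max(\ell,m+1)$, and split
$$\varphi^\sharp=(1-P_t)^J\varphi,\qquad\varphi^\flat=\varphi-\varphi^\sharp.$$
By (9) and (G2),
$$|\mu(\varphi^\sharp)-\gamma(\varphi^\sharp)|\le C\rho^\ell[\![A]\!]_{\ell,r}\|\varphi\|_r+C\alpha^M\|\varphi\|_\infty.$$
Every nonempty word in our letters satisfies $|K_w|\le\theta\rho^{\omega(w)}$. So $\|Q-1\|_{m+1,2}\le C\theta$, and (G2) gives
$$|\gamma((Q-1)\varphi^\sharp)|\le C\theta\rho^{m+1}\|\varphi\|_r.$$

**Step 3: low frequencies.**

We have $\varphi^\flat=P_t\psi$, where $\psi$ is a fixed linear combination of $\varphi,P_t\varphi,\dots,P_{(J-1)t}\varphi$. By (G2) and (G3),
$$\|\varphi^\flat\|_{k,r}\le C\rho^{-\max(k,0)}\|\varphi\|_r\quad(k\in\mathbb Z),\qquad\|\nabla^k\varphi^\flat\|_\infty\le C\rho^{-k}\|\varphi\|_\infty\quad(k\ge0).$$

The resolvents $(\mathcal N+i)^{-1}$, $i\ge1$, are contractions for the sup norm. By (12), the functions $S_{p+1}B_w\varphi^\flat$ for $w\in\mathcal W$, and $B_w\varphi^\flat$ for $w\in\partial\mathcal W$, therefore have sup norm at most $C\rho^{-c}\|\varphi\|_\infty$.

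By (G1), $B_j$ loses $j-2\le\omega_j$ derivatives. For nonempty $w$ and $k\ge0$, this gives
$$\|B_w\varphi^\flat\|_{-k,r}\le C\theta\rho^{\omega(w)}\|\varphi^\flat\|_{\omega(w)-k,r}\le C\theta\rho^{\min(\omega(w),k)}\|\varphi\|_r.\tag{14}$$

First let $w\in\mathcal W$. Then
$$\|S_{p+1}B_w\varphi^\flat\|_{1-p,r}\le C\|B_w\varphi^\flat\|_r\le C\|\varphi\|_r,$$
and this also holds for the empty word. So (10) gives
$$|\mathcal R(B_w\varphi^\flat)|\le C\eta\big(\|\varphi\|_r+\alpha^M\rho^{-c}\|\varphi\|_\infty\big).$$

Now let $w\in\partial\mathcal W$, so that $\omega(w)\ge m+1$. Taking $k=m+1$ in (14) gives $|\gamma(B_w\varphi^\flat)|\le C\theta\rho^{m+1}\|\varphi\|_r$. Taking $k=\ell$ and using (9) gives
$$|(\mu-\gamma)(B_w\varphi^\flat)|\le C[\![A]\!]_{\ell,r}\big(\theta\rho^{m+1}+\rho^\ell\big)\|\varphi\|_r+C\alpha^M\rho^{-c}\|\varphi\|_\infty.$$

Insert these bounds in (13) with $\chi=\varphi^\flat$, add Step 2, and use (8). We obtain
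$$|\mu(\varphi)-\gamma(Q\varphi)|\le C\mathcal E\big(\|\varphi\|_r+\alpha\|\varphi\|_\infty\big).\tag{15}$$

**Step 4: general test functions.**

By bounded $(\mu+\gamma)$-almost everywhere approximation, (15) holds for all bounded Borel functions. Let $\|g(F)\|_r+\|g\|_{L^r(\gamma)}\le1$. By (15), the function $g1_{|g|\le1/\alpha}$ contributes at most $C\mathcal E$. By the Markov and Cauchy–Schwarz inequalities, the rest contributes at most
$$\alpha^{r-1}+\|Q\|_2\,\alpha^{r/2-1}\le C\alpha\rho^\ell\le C\mathcal E.$$
This proves Theorem 1. ∎

## 6. Proof of Corollary 2

**Sufficiency.** By (A1) and [TY, Lemma 1], $DL^{-1}F_N$ is bounded in $\mathbb D^{\ell+2,r}$ for every $r$. The Leibniz rule and Hölder's inequality then give
$$[\![G]\!]_{n,s_1}\le C\|G\|_{\mathbb D^{n,s}}\qquad(n\le\ell,\ 1<s_1<s).$$
So $[\![A]\!]_{\ell,r}=O(N^{-a_0})$ for every $r$, and $[\![\widetilde\Gamma_{p+1}]\!]_{p-1,s_1}=o(N^{-\mathsf q})$ for some $s_1>1$.

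Choose $m\ge p\mathsf k$ with $\zeta(m+1)>\mathsf q$. For large $N$, Theorem 1 applies with $\theta=1$, $a=a_0/(2\zeta)$ and $\rho=C_0N^{-\zeta}$, where $C_0$ is a large constant. It gives
$$\mathsf d_r(F_N,Q_{p,m})=O\big(N^{-\zeta(m+1)}+N^{-\zeta\ell-a_0}\big)+o(N^{-\mathsf q})=o(N^{-\mathsf q}).$$
The difference $Q_{p,m}-Q^{TY}$ consists of finitely many words of length at least $\mathsf k+1$. Each is $O(N^{-\mathsf q_0(\mathsf k+1)})$ in $L^2(\gamma)$. Now (1) and the boundedness of all moments of $F_N$ give (2).

**Comparison with [TY].** Condition (A3) implies (B3) with $\zeta=\xi$. Condition (A2) gives $\ell\ge p-1$. It also implies (B2), by the interpolation inequality
$$\|G\|_{\mathbb D^{p-1,s}}\le C\|G\|_s^{1-\vartheta}\|G\|_{\mathbb D^{\ell_1,s}}^{\vartheta},\qquad\vartheta=(p-1)/\ell_1<1.$$

**Optimality.** Let $p\ge2$ and $\ell\ge p-1$. Put $\mathsf q=\ell+1$ and $\epsilon=N^{-\mathsf q}$. For a standard Gaussian $X$ in the first chaos, let
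$$F_N=X+\epsilon N^{-1}\sin(NX).$$
Write $u=O_*(b_N)$ if $\|u^{(i)}\|_\infty\le C_ib_NN^i$ for all $i\ge0$. By (G3), these classes are preserved by $(\mathcal N+1)^{-1}$ and by $S_1$.

Let $u(x)=\epsilon\cos(Nx)$, which is $O_*(\epsilon)$. As functions of $X$,
$$\Gamma_2=(1+u)\big(1+(\mathcal N+1)^{-1}u\big),\qquad\Gamma_{j+1}=(1+u)S_1\Gamma_j.$$
By induction, for $j\ge2$,
$$\Gamma_j=1_{j=2}+\big(1+(\mathcal N+j-1)^{-1}\big)S_1^{j-2}u+O_*(\epsilon^2).\tag{16}$$
We have $P_tu(x)=\epsilon\, e^{-N^2(1-e^{-2t})/2}\cos(Ne^{-t}x)$. Hence, for $n\ge1$,
$$S_1^nu=\prod_{i=1}^n(\mathcal N+i)^{-1}u^{(n)}=\frac1{(n-1)!}\int_0^\infty e^{-t}(1-e^{-t})^{n-1}P_tu^{(n)}\,dt=O_*(\epsilon N^{-n}).$$
The last step uses the substitution $y=1-e^{-t}$ and the bound $\int_0^1y^{n-1}e^{-N^2y/2}dy=O(N^{-2n})$.

The Gaussian mean of the middle term of (16) is exponentially small, so $K_j=O(\epsilon^2)$. Thus (B3) holds with $\mathsf q_0=\mathsf q$, $\zeta=\mathsf q/(p-1)$ and any $\mathsf k\ge1$. Since $A=O_*(\epsilon)$, (A1) holds with $a_0=1$. Since $\epsilon\le N^{1-p}$, we have $\widetilde\Gamma_{p+1}=O_*(\epsilon N^{1-p})$. Therefore, for every $s$,
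$$\|\widetilde\Gamma_{p+1}\|_{\mathbb D^{p-2,s}}=O(N^{-\mathsf q-1}).$$

However, for $g(x)=\cos(Nx)$,
$$\mathbb Eg(F_N)=\mathbb E\cos\big(NX+\epsilon\sin NX\big)=-\tfrac12N^{-\mathsf q}+o(N^{-\mathsf q}),$$
while $\gamma(gQ^{TY})$ is exponentially small. So (2) fails. ∎

## 7. Proof of Theorem 4

Put $\varepsilon=\Delta^{1/2}$ and $\alpha=\|A\|_2$. Constants may depend on $q$, $\Delta_0$ and the orders involved. Note that $K_2=0$.

### Contractions

For scalar integrals $U=I_n(f)$ and $V=I_{n'}(g)$, Nourdin and Rosiński [NR] prove
$$\operatorname{Cov}(U^2,V^2)=\sum_{k=1}^{n\wedge n'}\Big[n!\,n'!\tbinom nk\tbinom{n'}k|f\otimes_kg|^2+k!^2\tbinom nk^2\tbinom{n'}k^2(n+n'-2k)!\,|f\widetilde\otimes_kg|^2\Big].\tag{17}$$
When $n=n'$, the term $k=n$ equals $2(\mathbb EUV)^2$. The quantity $\Delta$ is the sum of $\operatorname{Cov}(U^2,V^2)-2(\mathbb EUV)^2$ over all ordered pairs of coordinates of $Y$. Keeping the $\mathbb R^d$-indices of the kernels $f_n\in\mathbb R^d\otimes\mathfrak H^{\odot n}$ free, we deduce
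$$|f_n\otimes_kf_{n'}|\le\varepsilon\qquad\text{for }1\le k\le n\wedge n',\text{ unless }n=n'=k.\tag{18}$$

Let $M_{n,k}:\mathfrak H^{\otimes k}\to\mathbb R^d\otimes\mathfrak H^{\otimes(n-k)}$ be contraction with $f_n$. The operator $M_{n,k}M_{n,k}^*$ has kernel $f_n\otimes_kf_n$. For $k=n$, this is the matrix $\operatorname{Cov}(I_n(f_n))/n!\le I$. Therefore
$$\|M_{n,k}\|_{\rm op}\le\varepsilon^{1/2}\quad(1\le k<n),\qquad\|M_{n,n}\|_{\rm op}\le1.\tag{19}$$

Let $G$ be tensor-valued, with a chaos expansion of bounded order. By the product formula, the kernels of $\mathcal DG$ are linear combinations of symmetrized contractions of those of $G$ with the $f_n$, in at least one index. So $\|\mathcal DG\|_2\le C\|G\|_2$ by (19). Hypercontractivity then gives
$$[\![G]\!]_{k,r}\le C\|G\|_2.\tag{20}$$

### Bounds on the Gamma factors

Schulte and Thäle [ST] used matchings to bound scalar cumulants. We combine matchings with (19), which keeps the bounds dimension-free and also gains a factor at unmatched vertices. For $d=1$ and $j\le5$, the bound (23) below follows from [BBNP].

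**Lemma 8.** We have $\alpha\le C\varepsilon$, and for $j\ge3$,
$$\|\Gamma_j\|_2\le C\varepsilon^{\lceil j/(q+1)\rceil},\tag{21}$$
$$\|\Gamma_j\|_2\le C\alpha\,\varepsilon^{\lceil(j-2q)_+/(q+1)\rceil}.\tag{22}$$
If all coordinates of $F$ lie in the $q$-th chaos, then
$$|K_j|\le C\varepsilon^{j/2}\qquad(j\ge4).\tag{23}$$

*Proof.* A *diagram* is a connected loopless multigraph whose vertices carry kernels. Each edge contracts one $\mathfrak H$-index of each of its endpoints, and all other indices stay free. By the product formula and induction, each chaos kernel of $\Gamma_j$ is a linear combination of diagrams with $j$ vertices carrying kernels $f_n$, with the free indices permuted. The number of terms and their coefficients are bounded in terms of $q$ and $j$. For $j=2$, (18) gives $\alpha\le C\varepsilon$.

To bound a diagram, partition its vertices into blocks and add the blocks one at a time. View each block as an operator from the indices it shares with earlier blocks to its remaining indices. Adding the block multiplies the Hilbert–Schmidt norm by at most the norm of this operator. We use two kinds of blocks.

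- A pair of adjacent vertices that is not the whole diagram costs at most $\varepsilon$. This follows from (18), whose exceptional case is excluded by connectedness.
- A single vertex with an earlier neighbor costs at most $C$, by (19). If it also has a later neighbor, it costs at most $\varepsilon^{1/2}$.

*Proof of (21).* A spanning tree has $j-1$ edges and degrees at most $q$, so its edges split into $q$ matchings. Hence a maximum matching of the diagram has size $k\ge(j-1)/q$, and $j\le qk+1\le(q+1)k$. Add the matched pairs first. Every unmatched vertex has a matched neighbor, so the total cost is at most $C\varepsilon^k$.

*Proof of (22).* Start the recursion for $\Gamma_j$ from $A$, whose kernels have order at most $2q-2$ and norm at most $\alpha$. The diagrams now have one root, carrying a kernel of $A$, and $j-2$ other vertices. Deleting the root leaves at most $2q-2$ components. The remaining graph thus has a spanning forest with at least $(j-2q)_+$ edges, and a maximum matching of size at least $(j-2q)_+/q$. Add the root, then these pairs, then the unmatched vertices.

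*Proof of (23).* Only diagrams without free $\mathfrak H$-indices contribute to $K_j$, and these are $q$-regular. Take a maximum matching, so that all neighbors of unmatched vertices are matched. Call an unmatched vertex $x$ *bad* if all its neighbors lie in one matched pair $\{y,z\}$.

Suppose that $x$ is bad. By regularity and connectedness it has at least two distinct neighbors, so it is adjacent to both $y$ and $z$. No other unmatched vertex is adjacent to $y$ or $z$, since otherwise the matching could be enlarged. As $j\ge4$, one of the two, say $y$, has a neighbor outside $\{x,y,z\}$. Replace the pair $\{y,z\}$ by $\{x,z\}$. Now $y$ is unmatched and not bad, and the other unmatched vertices are unaffected.

After finitely many such replacements, every unmatched vertex is adjacent to at least two pairs. Order the pairs, and insert each unmatched vertex just after the first pair adjacent to it. Each pair costs $\varepsilon$ and each unmatched vertex costs $\varepsilon^{1/2}$. The total is $\varepsilon^{j/2}$. ∎

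### Conclusion

We claim that for every $k\ge0$ and all sufficiently large $p$, there is $r$ such that
$$\mathsf d_r(F,Q_{p,p})\le C\alpha\varepsilon^k.\tag{24}$$

Take $r$ from Theorem 1, with its parameters $\ell$ and $m$ both equal to $p$, and with $a=1$, $s=2$. The case $\alpha=0$ is trivial. If $\alpha$ exceeds a fixed small constant, then $\varepsilon$ is bounded below, and (24) follows from $\mathsf d_r(F,Q_{p,p})\le1+\|Q_{p,p}\|_2\le C$.

Otherwise put
$$\rho=\min\big(1,C_0\varepsilon^{1/(q+1)}\big),\qquad\theta=\max_{3\le j\le p+1}|K_j|\rho^{2-j}.$$
By (20) and (22), the quantities $[\![A]\!]_{p,r}$ and $|K_j|$ are at most $C\alpha\le1$. By (20), (21) and $\alpha\le C\varepsilon$, a large $C_0$ then ensures $[\![A]\!]_{p,r}\le\rho$ and $\theta\le1$. So Theorem 1 applies.

By (20) and (22),
$$\theta\le C\alpha\rho^{2-2q},\qquad[\![A]\!]_{p,r}\le C\alpha,\qquad[\![\widetilde\Gamma_{p+1}]\!]_{p-1,2}\le C\alpha\rho^{p+1-2q}.$$
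The error is therefore at most $C\alpha\rho^{p+1-2q}$. This proves (24) once $p+1-2q\ge(q+1)k$.

The identity of formal power series
$$\mathbb Ee^{z\cdot F-|z|^2/2}=\exp\Big(\sum_{j\ge2}K_j\cdot z^{\otimes j}/j\Big)$$
shows that $\Pi_n=\sum_{|w|\le n}e_w$. Take $k=m+n$ and $p\ge2n$ large in (24). Then $Q_{p,p}$ contains every word of $\Pi_n$ and of $R_n$. By (1), it remains to bound $|K_w|$ for the discarded words.

(a) If $|w|>(q+1)m$, then (21) gives $|K_w|\le C\varepsilon^{m+1}$.

(b) Suppose $|w|>(q+1)m+q-1=(q+1)(m-1)+2q$. Use (22) for the first letter and (21) for the others. The total exponent of $\varepsilon$ is an integer greater than $m-1$, so $|K_w|\le C\alpha\varepsilon^m$.

(c) By (21) for $j=3$ and by (23), we have $|K_w|\le C\Delta^{v(w)/4}$. This proves the bound for $R_n$. Now suppose $|w|>3m$ and $K_w\ne0$. If all letters equal $3$, then $v(w)\ge2m+2$. Otherwise at most $(|w|-4)/3$ letters equal $3$, so $v(w)\ge(2|w|+4)/3\ge2m+2$. In both cases $|K_w|\le C\Delta^{(m+1)/2}$. ∎

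**Optimality of the degrees.** Let $m\ge1$, and let $F$ be $X+tH_q(X)$ normalized to unit variance, with $t\downarrow0$. Then $\Delta\asymp t^2$. By the diagram formula, all cumulants are nonnegative and $K_{q+1}\ge ct$. Hence $\mathbb EH_{(q+1)m}(F)\ge c\Delta^{m/2}$. Testing against $H_{(q+1)m}$ shows that $\mathsf d_r(F,Q)\ge c\Delta^{m/2}$ for every polynomial $Q$ of degree less than $(q+1)m$.

For even $q$, take the normalized sum of $N$ independent copies of $H_q(X)$. It has $\Delta\asymp N^{-1}$ and $K_3\asymp N^{-1/2}$. The same argument shows that the degree $3m$ in (c) is optimal.

**The inequality $\Delta\le C_q\Lambda(F)$ for $d=1$.** By (17), it suffices to bound the squares of the contractions in (18) by $C_q\Lambda(F)$.

- For $n=n'$, this is [NP, Lemma 5.2.4].
- For $k=n<n'$, the contraction is symmetric and is a multiple of a chaos kernel of $\langle DY_n,DY_{n'}\rangle$.
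- For $k<n\wedge n'$, use $|f_n\otimes_kf_{n'}|^2=\langle f_n\otimes_{n-k}f_n,\ f_{n'}\otimes_{n'-k}f_{n'}\rangle$ and the first case.
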